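\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\sc on the limits of effective dimensional reduction\\[1mm]
in spaces of negative curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm

\begin{abstract}
The effective dimensional reduction $D+1\to1+1$ for fermions, known in the
hyperbolic spaces $H^D$, is studied for variable curvature. For every metric
with $D-1$ commuting translations, the classical motion gives an explicit lower
bound on the fermion density of states. No spherical or scale symmetry is
needed, and $H^D$ saturates the bound at zero energy. It is then proved that
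negative curvature and bounded classical motion alone do not produce the
reduction. There is a homogeneous space with both properties in which the
reduction is only $D+1\to(D-4)+1$. Moreover, for $D\ge6$, arbitrarily small
deformations of the metric of $H^D$ destroy the reduction to $1+1$ and make the
mean-field critical coupling for dynamical symmetry breaking positive.
\end{abstract}

\section{Introduction}

A weak attraction can generate a fermion mass only if there are enough states
at low energy. Their density is finite at zero energy in $1+1$ dimensions, and
the critical coupling constant $G_c$ for dynamical symmetry breaking (DSB) is
then zero. The same happens in higher dimensions when the infrared dynamics is
effectively of lower dimension, as it is near a Fermi surface \cite{BCS} or in
a magnetic field \cite{GMSh}.

Hyperbolic spaces give a geometric example. One has $G_c=0$ in the spacetimes
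$R\times H^D$ (see the review \cite{IMO}), and this was traced in \cite{G2} to
the effective dimensional reduction $D+1\to1+1$. Gorbar \cite{Gorbar} (see also
\cite{GG}) showed that classical motion in $H^D$ is bounded in $D-1$
coordinates and, following \cite{OSH}, identified this as the physical cause of
the reduction. In the Dirac equation, he used the spherical and scale
symmetries of the metric to remove the transverse momenta from the spectrum.

The effect is now called gravitational catalysis. It has been studied with the
renormalization group \cite{GL} and used to constrain curvature in quantum
gravity \cite{GM}. These papers, as well as the recent calculation \cite{DDJ}
of the density of states, assume constant curvature. On hyperbolic lattices,
the outcome depends on the tiling and the hopping phases \cite{GSMR,DJ}. In the
continuum, representation theory gives the Dirac spectrum and the large-time
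behavior of heat kernels on symmetric spaces \cite{CH,CP,GS,SST}. In
particular, the complex hyperbolic plane has normalizable zero modes \cite{GS}
separated by a gap from the continuous spectrum \cite{CP}.

These results do not tell us whether the reduction is due to negative curvature
and bounded motion, or to the high symmetry of the examples. In the present
paper, we separate these causes. First, we prove that $D-1$ commuting
translations and bounded motion suffice for a density of states at least as
large as in $1+1$ dimensions. The bound, Eq.~(\ref{main1}), holds at every
point and energy and is sharp. Second, we give homogeneous spaces of strictly
negative curvature where the motion is bounded in $D-1$ coordinates but the
infrared spatial dimension is exactly $D-4$, Eq.~(\ref{main2}). Third, and this
is our main result, we show that for $D\ge6$ the reduction in $H^D$ itself is
unstable. Metrics arbitrarily close to the hyperbolic one obey
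Eq.~(\ref{main3}) and have $G_c>0$. As far as we know, these are the first
continuum examples of simply connected spaces of pinched negative curvature
without gravitational catalysis.

\section{Classical motion in spaces of variable curvature}

We consider spacetimes $R\times X$ with interval $ds^2=dt^2-dl^2$, where
\begin{equation}
dl^2=dr^2+g_{ij}(r,y)\,dy^idy^j,\qquad x=(r,y)\in R\times R^{D-1}.
\label{metric}
\end{equation}
The space $H^D$ of curvature radius $a$ has $g_{ij}=e^{2r/a}\delta_{ij}$.
Suppose, more generally, that
\begin{equation}
\pa_r g\ge\frac{2}{a}\,g
\label{expansion}
\end{equation}
as quadratic forms. A free particle moves with constant speed along a geodesic
of $X$. We parametrize the geodesic by its length and write
$\dot r=\cos\vartheta$. Unless the geodesic is radial, $0<\vartheta<\pi$
everywhere on it. The equation of motion
$\ddot r=\frac12\pa_rg_{ij}\dot y^i\dot y^j\ge a^{-1}\sin^2\vartheta$ gives
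$\sin\vartheta\le-a\dot\vartheta$. Therefore, the total distance covered in the
$D-1$ transverse directions is
\begin{equation}
l_\perp=\int_{-\infty}^{\infty}\sin\vartheta\,dl\le\pi a.
\label{bounded}
\end{equation}
This is the bound found for $H^D$ in \cite{Gorbar}. Thus, the motion has the
same bounded character in every space obeying (\ref{expansion}).

Now let $g_{ij}=g_{ij}(r)$, so that there are $D-1$ commuting translations. The
momenta $p_i=g_{ij}\dot y^j$ are conserved, and $\sin\vartheta$ equals
$P(r)=(g^{ij}p_ip_j)^{1/2}$. A particle going from $r_0$ to $+\infty$ covers
the transverse distance $\int_{r_0}^\infty P(1-P^2)^{-1/2}dr$. If $P$ is
bounded on this half-line, the leading term of this distance at small $p$ is
\begin{equation}
I(p)=\int_{r_0}^{\infty}\sqrt{g^{ij}(r)p_ip_j}\;dr.
\label{I}
\end{equation}
We will see that this classical quantity controls the quantum problem.

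For such metrics and $D\ge3$, condition (\ref{expansion}) follows from the
bound $K\le-1/a^2$ on the sectional curvature, up to the change $r\to-r$.
Indeed, the slices $r=\mathrm{const}$ are flat. By the Gauss equation, the
product of any two of their principal curvatures is at least $1/a^2$. All of
them thus have the same sign for all $r$, and we choose it positive. The length
$f(r)$ of any translational Killing field then increases, and the Jacobi
equation gives $f''\ge f/a^2$. It follows that $f,f'\to0$ as $r\to-\infty$ and
that $(f'^2-f^2/a^2)'\ge0$. Hence $f'\ge f/a$, which is (\ref{expansion}).

\section{The Dirac equation and dimensional reduction in spaces with
translational symmetry}

Let $e_0=\pa_r,e_1,\dots,e_{D-1}$ be an orthonormal frame on $X$. Let
$\alpha^0,\dots,\alpha^{D-1},\beta$ be anticommuting Hermitian $N\times N$
matrices with unit squares; the index $0$ refers to $r$. The Dirac equation is
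$i\pa_t\psi=(H+m\beta)\psi$, where $H=-i\alpha^i\nabla_i$ and
$\nabla_i=e_i-\frac14(\nabla_{e_i}e_j,e_l)\alpha^j\alpha^l$. We absorb the
factor $(\det g)^{1/4}$ into $\psi$. All frames used below have zero coordinate
divergence, and then
\begin{equation}
H=-i\alpha^ie_i+\frac i4\sum_{i<j<l}T_{ijl}\,\alpha^i\alpha^j\alpha^l,\qquad
T_{ijl}=([e_i,e_j],e_l)+([e_j,e_l],e_i)+([e_l,e_i],e_j).
\label{H}
\end{equation}
On a complete space, a Dirac operator with a smooth Hermitian potential and all
its powers are essentially self-adjoint on smooth spinors of compact support
\cite{Chernoff}. It is therefore enough to prove norm inequalities on such
spinors.

Denote by $\Theta(\cdot)$ the spectral projector on the indicated set. The
local density of states is the measure
$n_x(J)=\tr\Theta(H\in J)(x,x)$, where the kernel is taken with respect to the
Riemannian volume. We put $\mathcal N_x(E)=n_x([-E,E])$. In flat
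$d$-dimensional space $\mathcal N_x(E)\propto E^d$, and the exponent at small
$E$ defines the effective spatial dimension in general.

Let $g_{ij}(r)$ be any smooth positive matrix, and choose a translation
invariant frame parallel along the $r$ lines. The tangential $e_i$ commute and
the matrix $([e_0,e_i],e_j)$ is symmetric, so $T_{ijl}=0$. For transverse
momentum $p$, we get
\begin{equation}
H_p=-i\alpha^0\pa_r+\boldsymbol\alpha\cdot\mathbf P(r),\qquad
|\mathbf P(r)|=P(r).
\end{equation}
Both the length and the direction of $\mathbf P$ vary, and the equation cannot
in general be solved. We will instead bound its reflection matrix. Bounds of
this kind are familiar in one-dimensional scattering \cite{Visser}.

Fix $r_0$ and suppose that $I=I(p)<\infty$. Let $\Im z>0$, and let $\psi\neq0$
be a solution of $H_p\psi=z\psi$ that is square integrable at $+\infty$. For
$\varrho=\psi^\dagger\psi$ and $j=\psi^\dagger\alpha^0\psi$, we have
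\begin{equation}
j'=-2\varrho\Im z,\qquad
\varrho'=-2j\Im z-2\psi^\dagger(i\alpha^0\boldsymbol\alpha\cdot\mathbf P)\psi
\ge-2j\Im z-2P\sqrt{\varrho^2-j^2}.
\label{current}
\end{equation}
The inequality holds because $i\alpha^0\boldsymbol\alpha\cdot\mathbf P$
anticommutes with $\alpha^0$ and has norm $P$. Since
$j(r)=2\Im z\int_r^\infty\varrho>0$, we can write $\varrho/j=\cosh\eta$ with
finite $\eta\ge0$. Where $\eta>0$, Eq.~(\ref{current}) gives
$\eta'\ge2\Im z\sinh\eta-2P$. Hence $\eta_1=\eta-2\int_r^\infty P$ obeys
$\eta_1'\ge2\Im z\sinh\eta_1$ wherever it is positive. If $\eta_1(r_0)$ were
positive, $\eta_1$ would become infinite at a finite $r$. Therefore,
\begin{equation}
\eta(r_0)\le2I.
\label{eta}
\end{equation}

Split spinors into the components with $\alpha^0=\pm1$. By (\ref{eta}), the
values at $r_0$ of the solutions decaying to the right have the form
$(X_1,RX_1)$ with $\|R\|\le\tanh I$. Solutions decaying to the left have $j<0$,
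so their values are $(R'X_2,X_2)$ with $\|R'\|\le1$. By self-adjointness,
$(H_p-z)\psi_\xi=\xi\,\delta(r-r_0)$ has a square integrable solution for every
$\xi\in\mathbb C^N$, so both families have dimension $N/2$. The jump condition
for $\psi_\xi$ reads
\[
(1-Z)X=i\xi,\qquad X=\begin{pmatrix}X_1\\X_2\end{pmatrix},\qquad
Z=\begin{pmatrix}0&R'\\R&0\end{pmatrix}.
\]
Integrating the first of Eqs.~(\ref{current}), we find
\[
2\Im z\,\|\psi_\xi\|^2=j(r_0+0)-j(r_0-0)=|X|^2-|ZX|^2
=\Re\,\xi^\dagger\frac{1+Z}{1-Z}\,\xi.
\]
We sum over an orthonormal basis of $\xi$. Odd powers of $Z$ are traceless, and
the eigenvalues of $Z^2$ have modulus at most $\tanh I$. If $\nu_p$ is the
local density of states of $H_p$ at $r_0$, we obtain
\[
2\int\frac{\Im z}{|E-z|^2}\,d\nu_p(E)=\Re\tr\frac{1+Z^2}{1-Z^2}
\ge N\,\frac{1-\tanh I}{1+\tanh I}=Ne^{-2I}.
\]
Letting $\Im z\to0$ gives $d\nu_p\ge(N/2\pi)e^{-2I}dE$. This is trivially true
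for $I=\infty$ also. Integration over $p$ yields our first result:
\begin{equation}
dn_x(E)\ge\rho_*\,dE,\qquad
\rho_*=\frac{N}{(2\pi)^D\sqrt{\det g(r_0)}}\int d^{D-1}p\;e^{-2I(p)}.
\label{main1}
\end{equation}
It holds for every metric $g_{ij}(r)$, at every point $x=(r_0,y)$, and on the
whole energy axis. If $I(p)$ is finite for all $p$, then $\rho_*>0$.

Under condition (\ref{expansion}), $P(r)\le e^{-(r-r_0)/a}P(r_0)$ for
$r\ge r_0$, so that $I\le aP(r_0)$ and
\begin{equation}
\rho_*\ge\rho_0=\frac{N\,\Gamma(D/2)}{2^D\pi^{D/2+1}a^{D-1}}.
\label{rho0}
\end{equation}
The density of states in $H^D$ is \cite{CH}
\[
\frac{dn}{dE}=\frac{N}{2^D\pi^{D/2}\Gamma(D/2)\,a^{D-1}}
\left|\frac{\Gamma(D/2+iaE)}{\Gamma(1/2+iaE)}\right|^2,
\]
which equals $\rho_0$ at $E=0$. Thus, the constants in (\ref{main1}) and
(\ref{rho0}) cannot be improved. For $D\ge3$, the space $H^D$ has the smallest
zero-energy density of states among all metrics $g_{ij}(r)$ with $K\le-1/a^2$.

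\section{Incomplete dimensional reduction in a homogeneous space}

The cubic term in (\ref{H}) was absent in the previous section. We now show
that it can change the infrared dimension. Let $k=D-4\ge1$, denote the
transverse coordinates by $y_1,y_2,y_3$ and $w\in R^k$, and consider
\begin{equation}
dl^2=dr^2+e^{2r}(dy_1^2+dy_2^2)+e^{4r}(dy_3+y_2dy_1-y_1dy_2)^2+e^{2br}dw^2,
\qquad b=\frac1{10k}.
\label{hom}
\end{equation}
The first three terms are the metric of the complex hyperbolic plane $Y$, whose
curvature lies in $[-4,-1]$. The Heisenberg translations of $y$, the
translations of $w$, and the shifts of $r$ combined with rescalings of $y$ and
$w$ act transitively. The space is thus homogeneous, of the type studied in
\cite{Heintze}.

By the warped product formula \cite{BO}, with $f=e^{br}$, every sectional
curvature of (\ref{hom}) is a convex combination of a sectional curvature of
$Y$, values of $-f^{-1}\nabla^2f$ on unit vectors of $Y$, and
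$-|\nabla f|^2/f^2$. The eigenvalues of the Hessian $f^{-1}\nabla^2f$ are
$b^2,b,b,2b$, so $K\le-b^2$. Condition (\ref{expansion}) holds with $a=1/b$,
and the classical motion is bounded in $D-1$ coordinates.

Let $p\ne0$ be the momentum conjugate to $w$. The five matrices
$\alpha^0,\dots,\alpha^3,\boldsymbol\alpha\cdot p/|p|$ split $\mathbb C^N$ into
four-dimensional blocks. In terms of the Pauli matrices $\tau_j$ and
$s_j=-\tau_j$, we can take in each block $\alpha^0=\tau_2\otimes1$,
$\alpha^j=\tau_1\otimes s_j$, and
$\boldsymbol\alpha\cdot p=\pm|p|\,\tau_3\otimes1$. Up to unitary equivalence
and an irrelevant overall sign, the Hamiltonian acts on $\psi=(u,v)$ as
\begin{equation}
H_p=\begin{pmatrix}\mu&L^\dagger\\L&-\mu\end{pmatrix},\qquad
\mu=|p|e^{-br},\qquad
L=\pa_r-i\sum_{j=1}^3s_je_j+\frac{T_{123}}4,
\label{block}
\end{equation}
provided that $T_{123}$ is the only nonzero component of $T$. For (\ref{hom}),
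we take $-ie_{1,2}=e^{-r}\Pi_{1,2}$ and $-ie_3=e^{-2r}\Pi_3$, where
\[
\Pi_1=-i(\pa_1-y_2\pa_3),\qquad\Pi_2=-i(\pa_2+y_1\pa_3),\qquad\Pi_3=-i\pa_3.
\]
Then $T_{123}=2$, the other components vanish, and
\[
L=\pa_r+e^{-r}A+e^{-2r}B+\tfrac12,\qquad A=s_1\Pi_1+s_2\Pi_2,\qquad
B=s_3\Pi_3.
\]
Here $AB+BA=0$ and $A^2+2B=\Pi_1^2+\Pi_2^2$, so that $A^2+B\ge0$. Integration
by parts gives
\begin{equation}
\|L^\dagger v\|^2=\|(-\pa_r+e^{-2r}B)v\|^2+\langle v,e^{-2r}(A^2+B)v\rangle
+\tfrac14\|v\|^2\ge\tfrac14\|v\|^2.
\label{gap}
\end{equation}
This is the gap of $Y$ found in \cite{CP}.

The gap forces states of low energy to have small $\mu$. To see this, write
$H_p\psi=(f_1,f_2)$. For a real weight $\omega(r)$,
\[
\Re\langle\omega u,f_1\rangle-\Re\langle\omega v,f_2\rangle
=\langle\psi,\omega\mu\psi\rangle+\Re\langle\omega'u,v\rangle.
\]
Take $\omega=\mu^{2j+1}$ with $0\le j\le k-1$, and put
$U=\|\mu^{j+1}\psi\|$, $W=\|\mu^jH_p\psi\|$. The identity gives
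$U\le W+(2j+1)b\|\mu^jv\|$. Applying (\ref{gap}) to $\mu^jv$ and using
$L^\dagger v=f_1-\mu u$, we also get $(\frac12-jb)\|\mu^jv\|\le W+U$. Our
choice of $b$ ensures $(2j+1)b\le\frac12(\frac12-jb)$. Hence $U\le3W$, and
iteration yields
\begin{equation}
\|\mu^k\psi\|\le3^k\|H^k\psi\|.
\label{moments}
\end{equation}
We have integrated over $p$, so that here $\mu=e^{-br}(-\Delta_w)^{1/2}$.

Below, $C$ denotes positive constants. Let $0<E\le1$ and let $\varphi$ be in
the range of $\Theta(|H|\le E)$. The integral
$\int d^kp\,(E^k+E^{-k}|p|^{2k})^{-1}$ is finite and independent of $E$. By the
Cauchy--Schwarz inequality, at fixed $r$ and $y$,
\[
\sup_w|\varphi|^2\le C\int d^kp\,(E^k+E^{-k}|p|^{2k})\,|\hat\varphi(p)|^2.
\]
Together with (\ref{moments}), this gives
$\|\varphi\|^2_{B_x}\le CE^k\|\varphi\|^2$, where $B_x$ is the unit ball about
a point $x$ with $r=0$. We insert $\varphi=H^j\psi$ in the standard elliptic
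estimate
\begin{equation}
|\psi(x)|^2\le C\sum_{j=0}^{D}\|H^j\psi\|^2_{B_x}.
\label{elliptic}
\end{equation}
Thus $|\psi(x)|^2\le CE^k\|\psi\|^2$ on the range of the projector, which means
that $\mathcal N_x(E)\le CE^k$. By homogeneity, $\mathcal N_x$ does not depend
on $x$.

For the opposite inequality, we use the existence of a nonzero square
integrable harmonic spinor on $Y$ \cite{GS}. By (\ref{gap}), it has the form
$(u_0,0)$ with $Lu_0=0$. We need such a mode with $e^{-br}u\in L^2$. Let
$\kappa(r)$ be a smooth step of fixed shape rising from $0$ to $1$ on
$[-r_1-1,-r_1]$, and let $\omega=1+e^{-b(r+r_1)}$. The adjoint of
$\omega L\omega^{-1}=L-\omega'/\omega$ is bounded below by $\frac12-b$. Hence
$Lu_1=\kappa'u_0$ has a solution with
$\|\omega u_1\|\le(\frac12-b)^{-1}\|\omega\kappa'u_0\|$, and this tends to zero
as $r_1\to\infty$. For large $r_1$, the function $u=\kappa u_0-u_1$ is nonzero
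and has the required properties.

Normalize $\psi=(u,0)$ to unity. Then $\|H_p\psi\|=\|\mu u\|=C_1|p|$, so
$\|\Theta(|H_p|>E)\psi\|\le\frac14$ for $|p|\le E/4C_1$. Choose a compact set
$Y_0\subset Y$ with $\|\psi\|_{Y_0}\ge\frac34$. For these $p$ we have
$\|\Theta(|H_p|\le E)\psi\|_{Y_0}\ge\frac12$, so the trace of the projector
over $Y_0$ is at least $\frac14$. The integral of this trace over
$d^kp/(2\pi)^k$ equals $\mathcal N_x(E)\int_{Y_0}\sqrt{\det g}\,dr\,d^3y$.
We arrive at our second result:
\begin{equation}
C^{-1}E^{D-4}\le\mathcal N_x(E)\le CE^{D-4},\qquad0<E\le1.
\label{main2}
\end{equation}
The effective dimensional reduction in the space (\ref{hom}) is therefore
$D+1\to(D-4)+1$.

\section{Instability of the dimensional reduction in hyperbolic spaces}

The space (\ref{hom}) is far from $H^D$. However, Downes, Levitin and Vassiliev
\cite{DLV} showed that a helical perturbation of a flat three-torus shifts the
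zero Dirac eigenvalue in second order. We use their observation to produce the
cubic term by a small deformation of the slices of $H^D$. We set $a=1$ and
assume $k=D-4\ge2$.

Fix a smooth function $\zeta(r)\not\equiv0$ of period $1$, with
$0\le\zeta\le1$, that vanishes near the integers. Consider the metric
\begin{equation}
dl^2=dr^2+e^{2r}\Big[\sum_{i,j=1}^2(e^{2h})_{ij}\,dy_idy_j+dy_3^2+dw^2\Big],
\label{helix}
\end{equation}
\[
h=\delta\,\zeta(r)\,(\tau_3\cos\theta+\tau_1\sin\theta),\qquad
\theta=q\,e^{\lfloor r\rfloor}y_3,
\]
where $0<\delta\le1\le q$ and $\lfloor r\rfloor$ is the integer part of $r$.
The metric is smooth and complete. The frame
$\pa_r,e^{-r}\pa_y,e^{-r}\pa_w$ of $H^D$ has constant connection coefficients,
and $e^{-r}\pa_3\theta\le q$. Hence the difference between (\ref{helix}) and
the hyperbolic metric, together with its first $l$ covariant derivatives, is
$O(\delta q^l)$ uniformly in space. In particular, $K=-1+O(\delta q^2)$. For
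small $\delta$, condition (\ref{expansion}) holds with $a=1+O(\delta)$. We will
fix a large $q$ and then let $\delta$ be arbitrarily small.

Take $e_i=e^{-r}(e^{-h})_{ij}\pa_j$ for $i=1,2$ and $e_3=e^{-r}\pa_3$. Since
$\pa_rh$ is symmetric and commutes with $h$, we have $T_{0ij}=0$. Further,
$[e_3,e_i]=e^{-r}\big((\pa_3e^{-h})e^h\big)_{ij}e_j$, and the antisymmetric
part of $(\pa_3e^{-h})e^h$ is $-(\pa_3\theta)\sinh^2(\delta\zeta)\,\tau_1\tau_3$.
The only nonzero component of $T$ is therefore given by
\[
\frac{T_{123}}4=\frac q2\,e^{\lfloor r\rfloor-r}\sinh^2(\delta\zeta)
=c+\Phi'(r).
\]
Here $c$ is the mean value of this nonnegative periodic function, and
$\Phi(0)=0$. With constants independent of $q$ and $\delta$,
\begin{equation}
C^{-1}q\delta^2\le c\le Cq\delta^2,\qquad|\Phi|\le c.
\label{c}
\end{equation}
The Hamiltonian has the form (\ref{block}) with $b=1$ and
\begin{equation}
L=\pa_r+Q+c+\Phi'+V,\qquad Q=-ie^{-r}\sum_{j=1}^3s_j\pa_j,\qquad
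V=-ie^{-r}\sum_{i,j=1}^2s_i(e^{-h}-1)_{ij}\pa_j.
\label{L}
\end{equation}
The coefficients of $V$ do not depend on $y_1,y_2$, so its derivatives can be
placed on either side of them. Consequently,
\begin{equation}
\|Vv\|\le C\delta\|Qv\|,\qquad\|\mu Q^{-1}Vu\|\le C\delta\|\mu u\|.
\label{V}
\end{equation}
Note that $V$ is of first order in $\delta$, whereas the useful term $c$ is of
second order. To control $V$, we must follow the dependence of all estimates on
$c$.

We begin with the problem without $V$ and $\Phi'$, assuming $0<c\le\frac12$.
After a Fourier transform in $y$ and a diagonalization, $Q$ becomes a real
multiple of $e^{-r}$. We obtain the one-dimensional operator
\[
H_0=\begin{pmatrix}\mu&-\pa_r+Q+c\\\pa_r+Q+c&-\mu\end{pmatrix},\qquad
Q=-M\cos2\phi,\qquad\mu=M\sin2\phi,
\]
where $M$ is a positive multiple of $e^{-r}$ and $0<\phi<\pi/2$ is constant.
Its square is diagonal in the components $\psi_-=u\cos\phi+v\sin\phi$ and
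$\psi_+=v\cos\phi-u\sin\phi$. It acts on them as
\[
h_\pm=-\pa_r^2+M^2+(\pm1-2\nu)M+c^2,\qquad\nu=c\cos2\phi.
\]
These are Morse Hamiltonians, as in the Landau problem on $H^2$ \cite{Comtet}.
Clearly $h_+\ge M^2$, while
\begin{equation}
h_-=\mathcal A^\dagger\mathcal A+c^2\sin^22\phi
=(\pa_r-M)^\dagger(\pa_r-M)-2\nu M+c^2,\qquad\mathcal A=\pa_r-M+\nu.
\label{Morse}
\end{equation}
This formula exhibits the mechanism. The continuous spectrum starts at $|E|=c$,
and for $\nu>0$ there is a bound state $\psi_-=e^{-M-\nu r}$ with
$|E|=c\sin2\phi$. Scale symmetry still removes the magnitude of the transverse
momentum from the energy, as in \cite{Gorbar}. But the energy now depends on
its direction, and it is small only when all $k$ components $p$ are relatively
small.

Put $t=\sin\phi$ and $\epsilon^2=\langle\psi_-,h_-\psi_-\rangle$. We have
$h_-\ge c^2t^2$, by the first form in (\ref{Morse}) if $\nu\ge0$ and by the
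second if $\nu<0$. Thus $ct\|\psi_-\|\le\epsilon$ and
$\|\mathcal A\psi_-\|\le\epsilon$, whence
\[
t^2\langle\psi_-,M\psi_-\rangle
=t^2\big(\nu\|\psi_-\|^2-\Re\langle\psi_-,\mathcal A\psi_-\rangle\big)
\le2\epsilon^2/c.
\]
Since $M^2\le h_-+2M$, it follows that $t^2\|M\psi_-\|^2\le5\epsilon^2/c$. Now
$\mu\le\min(1,2t)M$, $|Q|\le M$, and $v=t\psi_-+\psi_+\cos\phi$. Therefore,
\begin{equation}
\|\mu u\|+\|\mu v\|+\|Qv\|\le Cc^{-1/2}\|H_0\psi\|
\label{model1}
\end{equation}
with an absolute constant $C$.

The norm $\|Qu\|$ is absent from (\ref{model1}), so the term $Vu$ requires one
more step. Suppose that $H_0\psi=(f_1,f_2+Qf_3)$, where all functions are
smooth and of compact support. For any test function $\varphi$,
\[
\|(-\pa_r+Q+c+1)\varphi\|^2=\|\varphi'\|^2
+\langle\varphi,[Q^2+(2c+1)Q+(c+1)^2]\varphi\rangle\ge\tfrac12\|Q\varphi\|^2.
\]
By the Riesz representation theorem, the equation
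$(\pa_r+Q+c+1)(\mu u_1)=Q\mu f_3$ has a solution with
$\|\mu u_1\|\le\sqrt2\|\mu f_3\|$. This equation is the same as
$(\pa_r+Q+c)u_1=Qf_3$. For large $|r|$, the function $u_1$ is a multiple of
$e^{Q-cr}$. It decays exponentially at $+\infty$. At $-\infty$ it vanishes or
decays faster than any exponential, because $\mu u_1\in L^2$. The integrations
by parts leading to (\ref{model1}) are thus valid for $(u-u_1,v)$, which $H_0$
maps to $(f_1-\mu u_1,f_2)$. We get
\begin{equation}
\|\mu u\|+\|\mu v\|+\|Qv\|\le Cc^{-1/2}\big(\|f_1\|+\|f_2\|+\|\mu f_3\|\big).
\label{model2}
\end{equation}
Since $C$ is absolute, we can square and integrate over the momenta conjugate
to $y$. Then (\ref{model2}) holds with the operator $Q$ of Eq.~(\ref{L}).

We return to the full problem $H_p(u,v)=(F_1,F_2)$ and set $\tilde u=e^\Phi u$,
$\tilde v=e^{-\Phi}v$. Direct substitution gives
$H_0(\tilde u,\tilde v)=(f_1,f_2+Qf_3)$, where
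\[
f_1=e^{-\Phi}F_1+(1-e^{-2\Phi})\mu\tilde u-V\tilde v,\qquad
f_2=e^{\Phi}F_2+(e^{2\Phi}-1)\mu\tilde v,\qquad
f_3=-Q^{-1}V\tilde u.
\]
By (\ref{c}), (\ref{V}) and (\ref{model2}), the finite quantity
$S=\|\mu\tilde u\|+\|\mu\tilde v\|+\|Q\tilde v\|$ obeys
\[
S\le Cc^{-1/2}\big(\|H_p\psi\|+(\delta+c)S\big)
\le Cc^{-1/2}\|H_p\psi\|+C'\big(q^{-1/2}+\delta q^{1/2}\big)S,
\]
where $C$ and $C'$ do not depend on $q$, $\delta$ or $p$. We fix $q$ so large
that $C'q^{-1/2}\le\frac14$. For all sufficiently small $\delta>0$, the last
term is at most $S/2$. Integrating over $p$, we obtain
\begin{equation}
\|e^{-r}\nabla_w\psi\|\le Cc^{-1/2}\|H\psi\|.
\label{kinetic}
\end{equation}
Thus, the energy controls the physical momentum in $D-4$ directions. In $H^D$,
by contrast, the spectrum is independent of the transverse momenta.

It remains to pass to the density of states. From now on, constants may depend
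on $\delta$. Let $0<\gamma\le2$ and $\gamma<k$. Powers not exceeding one are
operator monotone, so (\ref{kinetic}) implies $\mu^\gamma\le C|H|^\gamma$. For
any ball of radius $\ell$ in $R^k$,
\[
\int_{\rm ball}|\varphi|^2d^kw\le C\ell^\gamma\int|p|^\gamma|\hat\varphi(p)|^2d^kp.
\]
This follows from the Plancherel formula for $|p|>1/\ell$ and from the
Cauchy--Schwarz inequality for $|p|<1/\ell$, where $\gamma<k$ is used. The unit
ball $B_x$ lies in the region $|r-r_x|\le1$, $|w-w_x|\le e^{1-r_x}$. Therefore,
uniformly in $x$,
\[
\|\varphi\|^2_{B_x}\le C\langle\varphi,\mu^\gamma\varphi\rangle
\le C\langle\varphi,|H|^\gamma\varphi\rangle.
\]
Estimate (\ref{elliptic}) is also uniform in $x$, because all derivatives of
the deformation are bounded. Hence
$|\psi(x)|^2\le C\langle\psi,|H|^\gamma\psi\rangle$ on the range of
$\Theta_\Lambda=\Theta(|H|\le\Lambda)$, for any fixed $\Lambda$.

For a unit spinor $\xi$, let $\varphi_\xi=\Theta_\Lambda(\cdot,x)\xi$ and take
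$\psi=(|H|+\varepsilon)^{-\gamma}\varphi_\xi$. The number
$J=\langle\varphi_\xi,\psi\rangle=\xi^\dagger\psi(x)$ obeys $J^2\le CJ$.
Letting $\varepsilon\to0$ and summing over a basis of $\xi$, we obtain our main
result. For $D\ge6$, a fixed large $q$, and every sufficiently small
$\delta>0$, the metric (\ref{helix}) satisfies
\begin{equation}
\sup_x\int_{|E|\le\Lambda}\frac{dn_x(E)}{|E|^\gamma}<\infty
\qquad\text{for}\quad0<\gamma\le2,\quad\gamma<D-4.
\label{main3}
\end{equation}
In particular, $\mathcal N_x(E)\le CE^\gamma$ at small $E$ for every
$\gamma<2$. The effective spatial dimension is at least two at every point,
although it equals one at $\delta=0$.

\section{The gap equation and the critical coupling constant}

Consider the Nambu--Jona-Lasinio interaction
$-\frac G2\int(\Psi^\dagger\beta\Psi)^2dV$, where $\Psi=\Theta_\Lambda\psi$ is
the fermion field with energy cutoff $\Lambda$. In the mean-field (Hartree)
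approximation with symmetric operator ordering, the mass function $\sigma(x)$
obeys the gap equation
\begin{equation}
\sigma(x)=\frac G2\tr\big[\beta\,\Theta_\Lambda\sgn(H_\sigma)\Theta_\Lambda\big](x,x),
\qquad H_\sigma=H+\Theta_\Lambda\beta\sigma\Theta_\Lambda.
\label{gapeq}
\end{equation}
Since $\beta$ anticommutes with $H$, $\sigma=0$ is a solution. We define $G_c$
as the infimum of those $G>0$ for which there is a nonzero bounded solution.

In a homogeneous space, a constant $\sigma=m>0$ is a solution if
\begin{equation}
1=\frac G2\int_{|E|\le\Lambda}\frac{dn(E)}{\sqrt{E^2+m^2}}.
\label{constant}
\end{equation}
Take $g(r)=e^{r\Omega^T}e^{r\Omega}$, where $\Omega$ is any real matrix whose
eigenvalues have positive real parts. These spaces are homogeneous, and by
\cite{Heintze} they include all negatively curved homogeneous spaces of
dimension three. Since $P(r)$ decays exponentially, $\rho_*>0$ in
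(\ref{main1}). The right-hand side of (\ref{constant}) then decreases
continuously from infinity to zero as $m$ grows. Hence $G_c=0$, and for every
$G>0$ the dynamical mass satisfies
\begin{equation}
m\ge\frac{\Lambda}{\sinh[1/(G\rho_*)]}.
\end{equation}
If $D\ge3$ and $K\le-1/a^2$, one can replace $\rho_*$ here by $\rho_0$.

To prove that $G_c>0$ in the spaces of Sections 4 and 5, we must also exclude
inhomogeneous solutions. For $D\ge6$, Eqs.~(\ref{main2}) and (\ref{main3}) show
that in both spaces
\[
\chi=\sup_x\int_{|E|\le\Lambda}\frac{dn_x(E)}{|E|}<\infty.
\]
Let $\sigma_0=\sup|\sigma|$ and $\Delta=\sgn H_\sigma-\sgn H$. We use an
estimate of the Davis--Kahan type \cite{DK}. For $E>0$, the operator
\[
\Theta(H_\sigma\le0)\,\Theta(H\ge E)=-\int_0^\infty
e^{tH_\sigma}\Theta(H_\sigma\le0)\,(H_\sigma-H)\,\Theta(H\ge E)\,e^{-tH}dt
\]
has norm at most $\sigma_0/E$. Hence $\|\Delta\,\Theta(H\ge E)\|\le2\sigma_0/E$,
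and the same holds for $H\le-E$. For $\Theta_j=\Theta(2^j\le|H|<2^{j+1})$,
$j\in\mathbb Z$, this gives
\[
\|\Theta_i\Delta\Theta_j\|\le4\sigma_0\,2^{-\max(i,j)}
=4\sigma_0\,2^{-|i-j|/2}\,2^{-i/2}\,2^{-j/2}.
\]
The vectors $\varphi_\xi=\Theta_\Lambda(\cdot,x)\xi$ are orthogonal to $\ker H$
because $\chi<\infty$. Since $\sum_j2^{-|j|/2}<6$, we find
\[
|\langle\varphi_\xi,\Delta\varphi_\xi\rangle|
\le24\sigma_0\sum_j2^{-j}\|\Theta_j\varphi_\xi\|^2
\le48\sigma_0\langle\varphi_\xi,|H|^{-1}\varphi_\xi\rangle.
\]
In (\ref{gapeq}), we may replace $\sgn H_\sigma$ by $\Delta$. Summing over an
eigenbasis $\xi$ of $\beta$, we get $\sigma_0\le24G\chi\,\sigma_0$. Therefore,
\begin{equation}
G_c\ge\frac1{24\chi}>0
\end{equation}
for the metrics (\ref{hom}) and (\ref{helix}) in every dimension $D\ge6$.

\section{Conclusion}

We studied how far the connection between bounded classical motion and
effective dimensional reduction extends beyond $H^D$. In the presence of $D-1$
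commuting translations, it takes the quantitative form (\ref{main1}): the
transverse distance covered by a classical particle bounds the fermion density
of states from below. Spherical and scale symmetries are unnecessary, and
hyperbolic space is the extremal case.

Without these translations, the connection can fail. The spin connection then
adds to the Dirac operator a term cubic in the Dirac matrices, which the
classical bound (\ref{bounded}) does not detect. In the homogeneous space
(\ref{hom}), it leaves exactly $D-4$ spatial dimensions in the infrared region.
For $D\ge6$, it also destroys gravitational catalysis under deformations of
$H^D$ that are uniformly as small as one wishes, together with any prescribed
number of derivatives. Hence, in these dimensions, no condition of the form
$-1-\varepsilon\le K\le-1+\varepsilon$ with $\varepsilon>0$ guarantees $G_c=0$.

The spectral results are exact, whereas the statements about DSB refer to the
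mean-field equation (\ref{gapeq}). For the deformed hyperbolic space, we
obtained only a lower bound on the infrared dimension. Our counterexamples need
three transverse directions for the cubic term and two more to make $\chi$
finite. They do not decide whether negative curvature alone implies catalysis
for $D=3,4,5$.

\end{document}
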